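\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{notation}{Notation}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\J}{\mathrm{J}_1}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title{Graphs that are prime graphs of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C15; Secondary 05C25, 11N36}
\keywords{character degrees; prime graphs; flag-transitive linear spaces; sieve methods}

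\begin{abstract}
Let $\Delta(G)$ be the prime graph on the irreducible character degrees of a finite group $G$. We show that every connected component of the complement of $\Delta(G)$ either comes from a solvable normal subgroup of $G$ or belongs to an explicit list, and that every graph on the list occurs. Up to complete vertices, this reduces the question of which graphs are prime graphs of finite groups to solvable groups. We also answer the question exactly for graphs on $n$ vertices that have enough complete vertices and in which every other vertex has at least $\log_2n+c$ non-neighbors, where $c$ is an absolute constant. Such a graph is a prime graph if and only if each nontrivial component of its complement is $K_{a,b}$ or $K_{1,a,b}$.
\end{abstract}
\maketitle

\section{Introduction}

For a finite group $G$, write $\cd(G)$ for the set of degrees of its irreducible complex characters and $\rho(G)$ for the set of primes dividing these degrees. By the It\^o--Michler theorem, a prime lies outside $\rho(G)$ exactly when the corresponding Sylow subgroup is normal and abelian. The {\bf prime graph} $\Delta(G)$ records the same information for pairs of primes. Its vertex set is $\rho(G)$, and $p$ and $q$ are joined when $pq$ divides a member of $\cd(G)$. The basic problem about this graph is to decide which graphs arise; see the survey \cite{Lsurvey}.

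For solvable groups, P\'alfy \cite{P1} showed that there are no three independent vertices, and Akhlaghi, Casolo, Dolfi, Khedri and Pacifici \cite{ACDKP} showed that the complement of $\Delta(G)$ is bipartite. For arbitrary groups, Moret\'o and Tiep \cite{MT} excluded four independent vertices. Tong-Viet \cite{TV} proved that a prime graph without triangles has at most five vertices and determined the possibilities with five. The closest results to ours describe the groups for which the complement contains a triangle \cite{DKP} or an odd cycle \cite{ACDPS}, and the nonsolvable groups for which $\Delta(G)$ has a cut-vertex \cite{DPSS}. These descriptions start from a hypothesis on the shape of the graph. Our first result needs none.

Let $\Lambda(G)$ be the complement of $\Delta(G)$. A {\bf fan} is a graph obtained from a complete bipartite graph $K_{a,b}$, with $a,b\geq1$, by adding $\ell\geq0$ isolated vertices and then one vertex joined to all the others. For $\ell=0$ this is the complete tripartite graph $K_{1,a,b}$.

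\begin{thmA}
Let $G$ be a finite group and let $\Sigma$ be a connected component of $\Lambda(G)$ with vertex set $\pi$, where $|\pi|\geq2$. Then one of the following holds.
\begin{enumerate}
\item The subgroup $X=\OO^{\pi'}(G)$ is solvable, and $\Sigma$ is an induced subgraph of $\Lambda(X)$.
\item $G$ has an almost simple quotient $T$ with $\pi\subseteq\pi(T)$, and $\Sigma$ is a complete bipartite graph, a fan, or isomorphic to an induced subgraph of $\Lambda(\J)$.
\end{enumerate}
\end{thmA}

\begin{example}
$(1)$ The graph $\Lambda(\PSL_2(2^6))$ is the fan $K_{1,2,2}$. Its complement is one of the two graphs on five vertices found in \cite{TV}.

$(2)$ The Janko group $\J$ has degrees $1,56,76,77,120,133,209$. So $\Lambda(\J)$ consists of all edges between $\{3,5\}$ and $\{7,11,19\}$, together with the edge $\{2,11\}$.
\end{example}

A vertex of a graph is {\bf complete} if it is adjacent to all other vertices. Any vertices of $\Delta(G)$ can be made complete by multiplying $G$ by a nilpotent group. Hence a graph is an induced subgraph of a prime graph if and only if it becomes a prime graph when suitably many complete vertices are added. The next theorem says that, in this sense, fans are precisely what nonsolvable groups contribute.

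\begin{thmB}
Let $\Gamma$ be a finite graph.
\begin{enumerate}
\item If the complement of $\Gamma$ is bipartite, then $\Gamma$ is an induced subgraph of the prime graph of a finite group if and only if it is an induced subgraph of the prime graph of a solvable group.
\item Otherwise, $\Gamma$ is an induced subgraph of the prime graph of a finite group if and only if its complement is a disjoint union of fans and of a subgraph of $\Lambda(X)$, for some solvable group $X$, induced on a possibly empty set of primes larger than $3$.
\end{enumerate}
\end{thmB}

For instance, let $\Gamma$ be a cycle or a tree with at least five vertices. Its complement is not bipartite, and no component of the complement is a fan. So $\Gamma$ is not even an induced subgraph of a prime graph, which strengthens \cite[Theorem~C]{TV}.

Keeping track of the complete vertices is an arithmetical matter. For solvable groups there is a severe restriction, due to P\'alfy \cite{P2}: if $\Lambda(G)=K_{a,b}$ with $a\leq b$, then $b\geq2^a-1$. We show that no such restriction survives for arbitrary groups once a few complete vertices are present. This leads to an exact answer, with no vertices added.

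\begin{thmC}
There is an absolute constant $c$ with the following property. Let $\Gamma$ be a graph with $n$ vertices, and let $k$ be the number of nontrivial bipartite components of its complement. Assume that $\Gamma$ has at least $c+k$ complete vertices and that each of its other vertices has at least $c+\log_2n$ non-neighbors. Then $\Gamma$ is the prime graph of a finite group if and only if every nontrivial component of its complement is of the form $K_{a,b}$ or $K_{1,a,b}$.
\end{thmC}

Here a component is nontrivial if it has an edge. Unless it is complete, no graph in Theorem~C is the prime graph of a solvable group. We do not determine the prime graphs of solvable groups, for which see \cite{LS} and its references. Nor do we find the least number of complete vertices that a given graph requires.

The proof of Theorem~A rests on the classification of finite simple groups, in particular through the classification of flag-transitive linear spaces. The passage to monolithic quotients and to the module condition $\NN_p$ follows the pattern of \cite{ACDKP,ACDPS,DKP}. The groups in Theorem~C are found by a sieve. A sieve only bounds the number of prime factors of $u\pm1$, and we use Ramsey's theorem to make that number predictable.

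\begin{notation}
All groups are finite. We write $\pi(m)$ for the set of prime divisors of $m$ and $\pi(G)=\pi(|G|)$, and $\OO^{\pi'}(G)$ is the smallest normal subgroup of $\pi'$-index. The symbol $p\perp q$ means that $\{p,q\}$ is an edge of $\Lambda(G)$. For $\theta\in\Irr(N)$ with $N\unlhd G$, the inertia group is $I_G(\theta)$, and $H_\theta$ is the stabilizer of $\theta$ in a subgroup $H$. Other notation follows \cite{Isaacs}.
\end{notation}

\section{Preliminaries}

If $N\unlhd G$, then $\Delta(N)$ and $\Delta(G/N)$ are subgraphs of $\Delta(G)$. If $G$ has no nontrivial abelian normal subgroup, then $\rho(G)=\pi(G)$. We use these facts freely. Recall also that $\theta\in\Irr(N)$ extends to $I_G(\theta)$ if $N$ is a normal Hall subgroup, or if $N$ is abelian and complemented in $G$.

\begin{lemma}\label{gallagher}
Let $N\unlhd G$ and suppose that $\theta\in\Irr(N)$ extends to $I=I_G(\theta)$. If $q$ divides $\theta(1)|G:I|$ and $p\perp q$, then $I$ contains a Sylow $p$-subgroup of $G$, and $I/N$ has a normal abelian Sylow $p$-subgroup.
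\end{lemma}

\begin{proof}
By the theorems of Clifford and Gallagher, $\theta(1)|G:I|\beta(1)\in\cd(G)$ for all $\beta\in\Irr(I/N)$. None of these numbers is divisible by $p$. Now apply the It\^o--Michler theorem to $I/N$.
\end{proof}

The degrees of a direct product are the products of the degrees of the factors. This gives the next lemma.

\begin{lemma}\label{product}
The graph $\Lambda(G\times H)$ is the disjoint union of $\Lambda(G)-\rho(H)$, of $\Lambda(H)-\rho(G)$, and of the isolated vertices $\rho(G)\cap\rho(H)$.
\end{lemma}

\begin{lemma}\emph{(\cite[Proposition~2.6]{ACDPS}).}\label{socle}
Let $M$ be a nonabelian minimal normal subgroup of $G$ and let $C=\C_G(M)$.
\begin{enumerate}
\item If $p$ divides $|G/C|$, then there is $\theta\in\Irr(M)$ such that $p\mid\chi(1)$ for all $\chi\in\Irr(G|\theta)$.
\item If $M$ is not simple, then $\Delta(G/C)$ is complete.
\end{enumerate}
\end{lemma}

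Let $H$ act on an abelian group $W$. As in \cite{Casolo}, the pair $(H,W)$ {\bf satisfies} $\NN_p$ if $p$ divides $|H:\C_H(W)|$ and the stabilizer of every nontrivial element of $W$ contains a Sylow $p$-subgroup of $H$ as a normal subgroup. Each nontrivial element is then fixed by exactly one Sylow $p$-subgroup $P$. So the proper subgroups $\C_W(P)$ partition $W$, and
\begin{equation}\label{spread}
|H:\mathrm{N}_H(P)|=\frac{|W|-1}{|\C_W(P)|-1}.
\end{equation}

\begin{lemma}\emph{(\cite[Lemma~2.1 and Theorem~2.2]{ACDPS}).}\label{semilinear}
Suppose that $(H,W)$ satisfies $\NN_p$. Then $W$ is an irreducible $H$-module, say of order $r^a$ with $r$ prime. If $r\nmid|H|$, or if $H$ is solvable and $p\neq3$, then $H/\C_H(W)$ acts as a subgroup of the semilinear group $\Gamma\mathrm{L}_1(r^a)$, and in particular it is metacyclic.
\end{lemma}

We also need some information on $\NN_p$ for arbitrary nonsolvable groups.

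\begin{lemma}\label{flag}
Let $H$ be a nonsolvable group acting faithfully on $W$. If $(H,W)$ satisfies $\NN_p$, then $H$ has no nontrivial normal Sylow subgroup.
\end{lemma}

\begin{proof}
Take the elements of $W$ as points, and the cosets of the subspaces $\C_W(P)$ as lines. Two points lie on a unique line, and by Sylow's theorem $W\rtimes H$ is transitive on flags. Flag-transitive linear spaces of affine type are classified in \cite{Liebeck98}. If the lines have two points, or if the space is a Desarguesian affine space, then $H$ becomes transitive on nonzero vectors after scalars are adjoined, and Hering's theorem \cite[Appendix~1]{Liebeck87} applies. Let $L$ be the last term of the derived series of $H$. As $H$ is nonsolvable, these results leave the following possibilities.
\begin{enumerate}
\item[(i)] $L$ is $\SL_m(s)$, $\mathrm{Sp}_m(s)'$, $\mathrm{G}_2(s)'$ or $\mathrm{Sz}(s)$, and $W$ is its natural module over $\F_s$.
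\item[(ii)] $|W|=2^4$ and $H=\mathrm{A}_7$; or $|W|=3^6$ and $H=\SL_2(13)$; or $|W|=3^4$ and $H$ is a $\{2,3,5\}$-group with a composition factor $\mathrm{A}_5$.
\item[(iii)] $|W|=s^2$ with $s\in\{11,19,29,59\}$, $L=\SL_2(5)$ and $s\nmid|H|$.
\end{enumerate}
Lemma~\ref{semilinear} excludes (iii). Let $Q\neq1$ be a normal Sylow $q$-subgroup of $H$. Then $q$ does not divide the order of any nonabelian composition factor of $H$, and this excludes (ii). In (i) it follows that $q\nmid|L|$, so $[Q,L]\leq Q\cap L=1$. Thus $Q$ consists of scalars and $q\mid s-1$. But $s-1$ divides $|L|$, a contradiction.
\end{proof}

\section{Almost simple groups}

In this section we recall the shape of $\Lambda(T)$ for almost simple $T$, and we study extensions of modules by $\J$ and $\PSL_2(q)$. We regard $\mathrm{A}_5$ as $\PSL_2(4)$. For $S=\PSL_2(q)$ we write $u$ for the characteristic and $\pi_\pm$ for the set of odd prime divisors of $q\pm1$.

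\begin{lemma}\label{almost}
Let $T$ be almost simple with socle $S\not\cong\J$.
\begin{enumerate}
\item If $S$ is not of the form $\PSL_2(q)$, then all edges of $\Lambda(T)$ have a common vertex.
\item If $S=\PSL_2(q)$, then every edge of $\Lambda(T)$ contains $u$ or joins $\pi_-$ to $\pi_+$. Each prime divisor of $|T:S|$ is adjacent in $\Delta(T)$ to all other primes in $\pi(q^2-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By White's description \cite{White}, $\Delta(S)$ is complete unless $S$ is $\mathrm{M}_{11}$, $\mathrm{M}_{23}$, $\mathrm{A}_8$, $\PSL_2(q)$, $\PSL_3(q)$, $\mathrm{PSU}_3(q)$ or $\mathrm{Sz}(q)$. For the first three groups the edges of $\Lambda(S)$ have a common vertex. For the last three every edge contains the characteristic. For $\PSL_2(q)$ the edges of $\Lambda(S)$ are as in (2).

By \cite[Proposition~2.5]{ACDPS}, if one end of an edge of $\Lambda(T)$ does not divide $|S|$, then $S$ is of Lie type and the other end is its characteristic. (The groups of Lie type in two characteristics satisfy $\pi(\Aut(S))=\pi(S)$.) The last assertion is \cite[Proposition~2.4]{ACDPS}.
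\end{proof}

In the next two lemmas, $K$ is a group with an abelian minimal normal subgroup $V$ such that $L=K/V$ is quasisimple and acts nontrivially on $V$. The extension need not split. Put $W=\Irr(V)$, a nontrivial irreducible $\F_rL$-module. The length of each $L$-orbit on $W$ divides a degree of $K$. Note that if two conjugates of $x$ generate $L$, then $|\C_W(x)|\leq|W|^{1/2}$.

\begin{lemma}\label{janko}
If $L\cong\J$, then any two odd primes in $\pi(L)$ are adjacent in $\Delta(K)$.
\end{lemma}

\begin{proof}
It suffices to find an element of $W$ whose stabilizer is a $2$-group. For $s=3,5,7,11,19$ the Sylow $s$-subgroups of $L$ have order $s$, and their numbers $n_s(L)$ are $2926$, $2926$, $4180$, $1596$, $1540$, with sum $13168$. The list of maximal subgroups in \cite{ATLAS} gives $\sum_M|L:M|\,n_s(M)^2<n_s(L)^2$ for each $s$, where $M$ runs over representatives of the classes of maximal subgroups. Hence two Sylow $s$-subgroups generate $L$, and at most $13168(|W|^{1/2}-1)$ nonzero vectors are fixed by an element of odd prime order. We are done if $|W|>13168^2$.

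By \cite{ATLAS,JLPW}, the only remaining orders are $|W|=11^7$ and $|W|=2^{20}$. In the first case the fixed spaces have dimension at most $3$, and $13168(11^3-1)<11^7-1$. In the second case the Brauer character shows that they have dimensions $8,4,2,0,2$. The number of nonzero vectors in their union is then at most $807180<2^{20}-1$.
\end{proof}

\begin{lemma}\label{psl}
Suppose that $L/\Z(L)\cong S=\PSL_2(q)$ with $|\pi(\Aut(S))|\geq5$. Then every $s\in\pi_-$ is adjacent in $\Delta(K)$ to every $t\in\pi_+$.
\end{lemma}

\begin{proof}
The hypothesis gives $q\geq29$ and $q\neq49,81$. So $L$ is $\SL_2(q)$ or $\PSL_2(q)$. Suppose that $s\perp t$. Then every vector of $W$ is fixed by a subgroup of order $s$ or $t$. There are $q(q+1)/2+q(q-1)/2=q^2$ such subgroups. If $w$ is the largest order of one of their fixed spaces, we get
\begin{equation}\label{count}
|W|-1\leq q^2(w-1).
\end{equation}
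Two conjugates of any element of odd prime order generate $S$, by \cite[Lemma~3.1]{GS}. Hence $w\leq|W|^{1/2}$, and therefore $|W|<q^4$.

{\bf Case} $r\neq u$. A nontrivial irreducible module has dimension at least $(q-1)/2$ by \cite{LaSe}. Since $3^{(q-1)/2}>q^4$, we have $r=2$ and $q$ is odd. By \cite{Burkhardt}, the nontrivial irreducible $2$-modular representations have degree $(q-1)/2$ or at least $q-1$. The former are realized over $\F_2$ only if $q\equiv\pm1\pmod8$. As $2^{q-1}>q^4$, it follows that $q\equiv\pm1\pmod 8$ and $|W|=2^{(q-1)/2}<q^4$. So $q=31$ or $q=41$, and the former is impossible because $\pi_+\neq\emptyset$. For $q=41$ the Brauer character has degree $20$ and takes values in $\{0,\pm1\}$ on elements of order $s$ or $t$. Thus $w\leq2^7$, which contradicts \eqref{count}.

{\bf Case} $r=u$. Let $\F_{q_0}$ be the endomorphism field of $W$ and write $q=q_0^k$. By Steinberg's tensor product theorem, $W$ becomes over $\F_q$ the tensor product of the $k$ Galois conjugates over $\F_{q_0}$ of a module of some dimension $m\geq2$. So $|W|=q^{m^k/k}$, and $(k,m)$ is one of $(1,2)$, $(1,3)$, $(2,2)$, $(3,2)$.

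If $k=1$, then $W$ is the natural module or its symmetric square. The stabilizer of a highest weight vector has order $q$ or $2q$, a contradiction.

If $k=2$, then $W$ is the space of Hermitian $2\times2$ matrices over $\F_q$, and $q_0=8$ or $q_0\geq11$. The stabilizer $J$ of the identity matrix $\lambda$ is $\SL_2(q_0)$ or $\PSL_2(q_0)$, and $t$ divides $|L:J|$. The Schur multiplier of $J$ has order prime to $u$, while $\lambda$ has order $u$. Hence $\lambda$ extends to $I_K(\lambda)$. Since $s$ divides $|J|$ and $J$ has no normal Sylow $s$-subgroup, this contradicts Lemma~\ref{gallagher}.

If $k=3$, then an element of order $s$ or $t$ has the eight eigenvalues $\zeta^{\pm1\pm q_0\pm q_0^2}$, where $\zeta$ has that order. The sum or the difference of any two of the four numbers $1\pm q_0\pm q_0^2$ is twice a power of $q_0$, up to sign. So at most one of them is divisible by the order of $\zeta$, and $w\leq q_0^2$. As $|W|=q_0^8$, this contradicts \eqref{count}.
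\end{proof}

\section{Prime graphs of nonsolvable groups}

We first show that an edge of $\Lambda(G)$ cannot join a prime that acts on a given nonabelian chief factor to one that does not. Recall that if $M$ is such a factor, then $G/\C_G(M)$ has a unique minimal normal subgroup, isomorphic to $M$, and its centralizer is trivial.

\begin{proposition}\label{spreads}
Let $M$ be a nonabelian chief factor of $G$ and let $C=\C_G(M)$. If $p\perp q$ and $p$ divides $|G/C|$, then $q$ divides $|G/C|$.
\end{proposition}

\begin{proof}
Suppose that $q\nmid|G/C|$. Factoring out a normal subgroup contained in $C$, we may assume that $q\notin\rho(G/N)$ whenever $1\neq N\leq C$ and $N\unlhd G$. As $C$ contains the Sylow $q$-subgroups of $G$, we have $q\mid\gamma(1)$ for some $\gamma\in\Irr(C)$.

Suppose that a minimal normal subgroup $V$ of $G$ is not contained in $C$. Then $V$ is nonabelian and $C=\C_G(V)$. Choose $\theta\in\Irr(V)$ as in Lemma~\ref{socle}(1). A character over $\theta\times\gamma$ has degree divisible by $pq$, which is impossible. So all minimal normal subgroups lie in $C$. There is only one, say $V$, because a subdirect product of groups with normal abelian Sylow $q$-subgroups has a normal abelian Sylow $q$-subgroup. Let $Q$ be a Sylow $q$-subgroup of $G$. Then $QV/V$ is normal and abelian.

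If $V$ is nonabelian, then it is simple by Lemma~\ref{socle}(2). So $G/V$ is solvable, whereas $G/C$ is not.

Suppose that $V$ is an abelian $q'$-group. Then $\C_V(Q)=1$, since $q\in\rho(G)$. Hence $H=\mathrm{N}_G(Q)$ is a complement to $V$, and it acts faithfully on $V$. All nontrivial $H$-orbits on $\Irr(V)$ have length divisible by $q$, so $(H,\Irr(V))$ satisfies $\NN_p$ by Lemma~\ref{gallagher}. As $H$ is nonsolvable and $Q\unlhd H$, this contradicts Lemma~\ref{flag}.

Finally, suppose that $V$ is a $q$-group. Then $G=Q\rtimes H$ for some $H$, and $V=Q'\leq\Z(Q)$. Let $1\neq\lambda\in\Irr(V)$. By \cite[Theorem~13.28]{Isaacs} some $\theta\in\Irr(Q|\lambda)$ is $H_\lambda$-invariant, and then $H_\theta=H_\lambda$. Since $\theta$ is nonlinear, Lemma~\ref{gallagher} shows that $H_\lambda$ contains a Sylow $p$-subgroup $P$ of $H$ as a normal subgroup. Put $D=\C_H(V)$. It follows that $[P,D]\leq\OO_p(D)$, and that $H/D$ is a $p'$-group or, by Lemma~\ref{semilinear}, solvable. Now $Q\leq C$, so $G/C$ is a quotient of $H$. It is not a quotient of $H/D$, so the image of $D$ contains the socle of $G/C$. As $\OO_p(G/C)=1$, the image of $P$ centralizes this socle. Thus $p\nmid|G/C|$, a contradiction.
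\end{proof}

\begin{lemma}\label{layer}
Let $T=G/C$ be almost simple with socle $S$, and suppose that $s\perp t$ for two primes $s,t\in\pi(S)$. Let $K$ be minimal among the normal subgroups of $G$ not contained in $C$. Then one of the following holds.
\begin{enumerate}
\item $K$ is quasisimple, $K/\Z(K)\cong S$ and $[K,C]=1$.
\item Some quotient of $K$ has an abelian minimal normal subgroup on which it acts nontrivially, and the quotient by this subgroup is a quasisimple cover of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K_0=K\cap C$ and $K_1=[K_0,K]$. By minimality, $K$ is perfect, $K/K_0\cong S$, and every normal subgroup of $G$ properly contained in $K$ lies in $K_0$. The group $K/K_1$ is quasisimple. If $K_1=1$, then $[C,K,K]=1$, and (1) follows from the three subgroups lemma.

Otherwise let $U=K_1/K_2$ be a chief factor of $G$. The three subgroups lemma shows that $K$ does not centralize $U$, so $\C_K(U)\leq K_0$. If $U$ is nonabelian, then the group of outer automorphisms that $K$ induces on $U$ maps onto $S$. Thus $U$ is not simple, and $s$ and $t$ are adjacent by Lemma~\ref{socle}(2). Hence $U$ is abelian. By Clifford's theorem it is a direct sum of nontrivial irreducible $K$-modules, and we obtain (2) by factoring out all but one of them.
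\end{proof}

\begin{proposition}\label{shape}
Let $T=G/C$ be almost simple with socle $S$. Let $\Sigma$ be a nontrivial component of $\Lambda(G)$ whose vertices lie in $\pi(T)$. Then $\Sigma$ is complete bipartite, a fan, or isomorphic to an induced subgraph of $\Lambda(\J)$. If it is a fan, then $S\cong\PSL_2(q)$ for some $q$.
\end{proposition}

\begin{proof}
The graph $\Sigma$ is a subgraph of $\Lambda(T)$. If its edges have a common vertex, then it is a star. So by Lemma~\ref{almost} we may assume that $S\cong\J$, or that $S=\PSL_2(q)$ and $\Sigma$ has an edge $\{s,t\}$ with $s\in\pi_-$ and $t\in\pi_+$. Let $K$ be as in Lemma~\ref{layer}.

Let $S\cong\J$. In case (1) of that lemma we have $G=K\times C$, and $\Sigma$ is an induced subgraph of $\Lambda(\J)$ by Lemma~\ref{product}. In case (2), Lemma~\ref{janko} shows that $\Sigma$ is the single edge $\{2,11\}$.

Let $S=\PSL_2(q)$. Since $\Sigma-u$ is bipartite, $\Sigma\neq K_4$. Every other connected graph with two to four vertices is complete bipartite, a fan, or the path on four vertices. This path is induced in $\Lambda(\J)$ on $\{2,11,3,7\}$. So we may assume that $|\pi(T)|\geq5$. By Lemma~\ref{psl}, case (1) of Lemma~\ref{layer} holds. Thus $K$ is $\PSL_2(q)$ or $\SL_2(q)$, and $KC$ is a central product of index $|T:S|$ in $G$.

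Let $\sigma$ be the set of primes in $\pi(S)$ that neither divide $|T:S|$ nor lie in $\rho(C)$. Suppose that $\chi\in\Irr(G)$ lies over $\kappa\in\Irr(K)$. Then $\chi(1)=e\kappa(1)\gamma(1)$, where $\gamma\in\Irr(C)$ and $e$ divides $|T:S|$. So $\Lambda(G)$ and $\Lambda(K)$ induce the same graph on $\sigma$.

On the other hand, a prime $p\in\pi(S)-\sigma$ is adjacent in $\Delta(G)$ to all other primes in $\pi(q^2-1)$. If $p$ divides $|T:S|$, this is Lemma~\ref{almost}(2). If $p\in\rho(C)$, it holds because $K$ has irreducible characters of degrees $q-1$ and $q+1$ over each linear character of $\Z(K)$.

Put $A=\pi_-\cap\sigma$ and $B=\pi_+\cap\sigma$. We have shown that the edges of $\Sigma$ not containing $u$ are exactly all the pairs in $A\times B$. If $u\notin\sigma$, then no edge joins $u$ to $A\cup B$, and $\Sigma$ is complete bipartite. If $u\in\sigma$, then $u$ is joined to every prime in $A\cup B$, and $\Sigma$ is a fan.
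\end{proof}

\section{Solvable groups}

For Theorem~C we need a form of P\'alfy's inequality that does not assume the graph to be disconnected. Throughout this section $X$ is solvable and $\perp$ refers to $\Lambda(X)$. Call $p\in\rho(X)$ {\bf normal} if $X$ has a normal Sylow $p$-subgroup. Two normal primes are clearly adjacent in $\Delta(X)$.

\begin{lemma}\label{onenormal}
For each $p\in\rho(X)$ there is at most one normal prime $r$ with $r\perp p$.
\end{lemma}

\begin{proof}
Suppose that there are two, with Sylow subgroups $R_1$ and $R_2$. Let $I_i$ be the inertia group of a nonlinear character of $R_i$. By Lemma~\ref{gallagher}, $I_1$ contains a Sylow $p$-subgroup $P$ of $X$ with $PR_1\unlhd I_1$. As $R_2\leq I_1$, we get $[P,R_2]=1$. Hence $K=\OO^{p'}(X)$ centralizes $R_2$ and lies in $I_2$. By Lemma~\ref{gallagher} again, $K/(K\cap R_2)$ has a normal abelian Sylow $p$-subgroup. Since $K\cap R_2$ is central in $K$, so does $K$. This contradicts $p\in\rho(X)$.
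\end{proof}

\begin{lemma}\label{primitive}
Suppose that $p\perp q$ and that neither prime is normal. Then $X$ has a quotient $X/N=V\rtimes H$, with $V$ irreducible and faithful for $H$, in which neither Sylow subgroup is normal. Moreover, after possibly interchanging $p$ and $q$, the following hold.
\begin{enumerate}
\item $H$ has a normal Sylow $q$-subgroup, and $q$ divides the length of every nontrivial $H$-orbit on $\Irr(V)$.
\item $(H,\Irr(V))$ satisfies $\NN_s$ for every $s\in\pi(H)$ with $s\perp q$, and in particular for $s=p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $N$ maximal such that neither Sylow subgroup of $X/N$ is normal. We may assume that $N=1$. Let $V$ be a minimal normal subgroup. Modulo $V$, one of the two Sylow subgroups is normal, say the Sylow $q$-subgroup $Q$. Then $V$ is a $q'$-group and $\C_V(Q)=1$. So $H=\mathrm{N}_X(Q)$ complements $V$, and (1) holds.

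Let $V_1$ be another minimal normal subgroup. Then $Q$ is not normal modulo $V_1$, so the Sylow $p$-subgroup is. The product of nontrivial characters of $V$ and $V_1$ now lies in an orbit of length divisible by $pq$, a contradiction. Hence $V$ is unique and $H$ is faithful. Part (2) follows from Lemma~\ref{gallagher}.
\end{proof}

\begin{proposition}\label{palfy}
Let $n=|\rho(X)|$. Every nonempty induced subgraph $\Sigma$ of $\Lambda(X)$ has a vertex of degree at most $\log_2n+5$.
\end{proposition}

\begin{proof}
We may assume that all degrees in $\Sigma$ are at least $3$. Then $\Sigma$ has an edge avoiding the prime $3$, and so a vertex other than $3$ that is not normal. By Lemma~\ref{onenormal}, $\Sigma$ has an edge $\{p,q\}$ avoiding $3$ whose ends are not normal. Apply Lemma~\ref{primitive}, and write $|V|=r^a$. We bound the degree of $q$. By Lemma~\ref{semilinear} we have $H\leq\Gamma\mathrm{L}_1(r^a)$. Also $H$ is not nilpotent, by \eqref{spread}, so $X/N$ is not metacyclic.

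We claim that a prime $s\perp q$ not dividing $r|H|$ is normal. Suppose not, and let $X/N_1=V_1\rtimes H_1$ be the quotient that Lemma~\ref{primitive} gives for $\{s,q\}$. The Sylow $s$-subgroups of $X$ lie in $N$, so $N\not\leq N_1$. If $N_1<N$, then $X/N$ is a quotient of $H_1$. Hence the Sylow $q$-subgroup of $H_1$ is not normal, and $(H_1,\Irr(V_1))$ satisfies $\NN_q$. As $q\neq3$, the group $H_1$ is metacyclic, a contradiction.

So $N$ and $N_1$ are incomparable, and we may assume for the claim that $N\cap N_1=1$. Then $N_1$ contains a normal subgroup $V_0$ of $X$ that maps isomorphically onto $V$. It is centralized by $N$ and complemented by the preimage of $H$. Lemma~\ref{gallagher}, applied to a nontrivial character of $V_0$, shows that $N$ has a normal Sylow $s$-subgroup. This subgroup is a normal Sylow subgroup of $X$, contrary to the choice of $N_1$. The claim follows.

Let $A$ be the set of $s\in\pi(H)$ with $s\perp q$. By the claim and Lemma~\ref{onenormal}, the degree of $q$ is at most $|A|+2$. It remains to bound $|A|$, for which we follow P\'alfy \cite{P2}. For $s\in A$, a Sylow $s$-subgroup $P$ of $H$ fixes a nonzero vector, so it is conjugate to a group of field automorphisms. By \eqref{spread}, $(r^a-1)/(r^{a/|P|}-1)$ divides $|H|$. Given a nonempty subset $E\subseteq A-\{2,3\}$, let $d$ be the $E$-part of $a$. By Zsigmondy's theorem, $r^d-1$ has a primitive prime divisor. This prime divides the above quotient for any $s\in E$, so it lies in $\pi(H)-\{r\}\subseteq\rho(X)$. Different subsets give different primes. Hence $n\geq2^{|A|-2}-1$ and $|A|\leq\log_2n+3$.
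\end{proof}

\section{Constructions}

Our first family is a variant of Lewis's group with prime graph of diameter three \cite{Lewis}; see also \cite{DHS}. Those examples use the prime $3$, and we need to avoid it.

\begin{lemma}\label{solvableexample}
Let $k\geq3$ and let $\tau$ be a finite set of primes. There is a solvable group $X$ with $\rho(X)\cap\tau=\emptyset$ such that $\Lambda(X)$ has induced subgraphs isomorphic to $K_{k-1,k}$ and to $\Lambda(\J)$.
\end{lemma}

\begin{proof}
Choose primes $p_1<\dots<p_k$ larger than $3$ and than all members of $\tau$, and put $n=p_1\cdots p_k$. Let $q$ be a prime divisor of $(2^{p_k}+1)/3$. Then $-2$ has order $p_k$ modulo $q$, so $q>p_k$. By Dirichlet's theorem there is a prime $r>q$ such that
\begin{itemize}
\item $r\equiv-2\pmod q$ and $r^{p_k}\not\equiv1\pmod{q^2}$;
\item $r\equiv-1$ modulo every prime other than $q$ that divides $n(2^n+1)$.
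\end{itemize}
Put $m=(r^n-1)/(r-1)$. Then $m\equiv1\pmod{r+1}$, and $m$ is prime to $n$ and to $r-1$. Hence all its prime divisors exceed $p_1$. A common prime divisor of $m$ and $r+2$ divides $2^n+1$, so it equals $q$. Moreover, $q$ divides $m$ exactly once.

Let $F=\F_{r^n}$. Make $F\oplus F\oplus F$ a graded Lie algebra over $\F_r$ by setting $[a,a']=aa'^r-a^ra'$ for $a,a'$ in degree one, and $[a,b]=ab$ for $a$ in degree one and $b$ in degree two. The Jacobi identity is immediate. Let $R$ be the corresponding $r$-group of class $3$. Write $F^\times=\F_r^\times\times Y$, where $|Y|=m$. Let $y\in Y$ act on the three summands as multiplication by $y$, $y^{r+1}$ and $y^{r+2}$, and let $E=\mathrm{Gal}(F/\F_r)$ act on each summand. Put $H=Y\rtimes E$ and $X=R\rtimes H$.

By the orbit method \cite{BS}, $\Irr(R)$ is in $H$-equivariant bijection with the set of coadjoint orbits, and an orbit of size $e^2$ gives a character of degree $e$. Using the trace form, write a linear functional as $(\alpha,\beta,\gamma)\in F^3$. Let $\theta$ be the corresponding character. The degrees of $X$ over $\theta$ are the numbers $\theta(1)|H:H_\theta|\psi(1)$ with $\psi\in\Irr(H_\theta)$.

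If $\theta=1$, these degrees divide $n$, and $n$ occurs. If $\beta=\gamma=0\neq\alpha$, then $H_\theta$ is conjugate to $E$, and the degree is $m$.

If $\gamma=0\neq\beta$, we may conjugate by $Y$ so that $\beta\in\F_r$. The alternating form $\mathrm{Tr}(\beta[a,a'])$ on $F$ has radical $\F_{r^2}\cap F=\F_r$. The orbit is determined by $\beta$ and by the restriction of the functional to this radical. So $H_\theta=E$, and the degree is $r^{(n-1)/2}m$.

If $\gamma\neq0$, then the orbit consists of all functionals with the same $\gamma$, and $\theta(1)=r^n$. The map $y\mapsto y^{r+2}$ has as kernel the subgroup $Q\leq Y$ of order $q$, and as image its complement. So we may assume that $\gamma\in\F_r^\times\times Q$. Then $H_\theta$ is $Q\rtimes E$ or $Q\times\C_E(Q)$, and $|E:\C_E(Q)|=p_k$. The degrees obtained are $r^nm/q$ and $p_kr^nm/q$.

Thus $\rho(X)=\pi(nmr)$. In $\Lambda(X)$, each of $p_1,\dots,p_{k-1}$ is joined to every prime in $\pi(mr)$, and the only other edge is $\{p_k,q\}$. By Zsigmondy's theorem $|\pi(m)|\geq2^k-1$, and the lemma follows.
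\end{proof}

\begin{lemma}\label{fanexample}
Let $\Sigma$ be a fan and let $\tau$ be a finite set of primes containing $2$ and $3$. There is an almost simple group $T$ with $\pi(T)\cap\tau=\{2,3\}$ such that $\Lambda(T)-\{2,3\}$ has an induced subgraph isomorphic to $\Sigma$.
\end{lemma}

\begin{proof}
Let $a,b,\ell$ be the parameters of $\Sigma$. Choose disjoint sets $A$ and $B$ of primes outside $\tau$, of sizes $a$ and $b$. Let $f$ be a product of $\ell$ distinct primes larger than all those in $\tau\cup A\cup B$. Choose a prime $u$ larger than all of these, such that $u$ is congruent to $1$ modulo the primes in $A$, to $-1$ modulo those in $B$, and to $2$ modulo those in $\tau-\{2,3\}$. Put $q=u^f$, and let $T$ be the extension of $S=\PSL_2(q)$ by its field automorphisms.

For $t\in\tau-\{2,3\}$ the number $f$ is prime to $t-1$, so $t\nmid q^2-1$. Also $A\subseteq\pi_-$ and $B\subseteq\pi_+$. Each degree of $T$ is a degree of $S$ multiplied by a divisor of $f$, and the Steinberg character extends to $T$. Hence $u$ is isolated in $\Delta(T)$, and no edge of $\Delta(T)$ joins $A$ to $B$. By Lemma~\ref{almost}(2), $\Lambda(T)$ induces the required fan on $\{u\}\cup A\cup B\cup\pi(f)$.
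\end{proof}

For Theorem~C we must control all the prime divisors of $u^2-1$. Let $A$ and $B$ be disjoint finite sets of primes larger than $3$. We say that $(A,B)$ has {\bf type} $(i,j)$ if, for every finite set $\tau$ of primes containing $A\cup B\cup\{2,3\}$, there is a prime $u>5$ outside $\tau$ with
\[
\pi(u-1)-\{2,3\}=A\cup A',\qquad \pi(u+1)-\{2,3\}=B\cup B',
\]
where $A'$ and $B'$ are disjoint from $\tau$ and have sizes $i$ and $j$. A pair may have several types.

\begin{lemma}\label{sieve}
There is an absolute constant $d$ such that every pair $(A,B)$ has a type $(i,j)$ with $i,j\leq d$.
\end{lemma}

\begin{proof}
Fix $\tau$, and let $M$ be the product of its members. Let $l$ be congruent to $1$ modulo the primes in $A\cup\{2,3\}$, to $-1$ modulo those in $B$, and to $2$ modulo the other primes in $\tau$. We sift the numbers $u^2-1$, where $u\leq x$ is a prime with $u\equiv l\pmod M$, by the primes not dividing $M$.

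For squarefree $e$ prime to $M$, the number of such $u$ with $e\mid u^2-1$ is $g(e)\,\mathrm{li}(x)/\varphi(M)+R_e$, where $g$ is multiplicative and $g(p)=2/(p-1)$. There are $2^{|\pi(e)|}$ residue classes involved. So the Bombieri--Vinogradov theorem \cite[Theorem~17.1]{IK} and the Cauchy--Schwarz inequality give
\[
\sum_{e\leq x^{1/3}}|R_e|\ll_M \frac{x}{(\log x)^4}.
\]
The sieve has dimension $2$. As all sifting primes are at least $5$, the constant in the dimension condition does not depend on $M$. By the fundamental lemma \cite[Lemma~6.3]{IK} there is an absolute $\delta>0$ such that, for large $x$, there are $\gg_M x/(\log x)^3$ primes $u$ for which $u^2-1$ has no prime divisor below $x^\delta$ outside $\tau$. For these $u$ the number $u^2-1$ has at most $d=\lceil2/\delta\rceil$ prime divisors outside $\tau$.

So for each $\tau$ some pair $(i,j)$ with $i,j\leq d$ works. A pair that works for $\tau$ also works for all smaller admissible sets. Since there are only finitely many pairs, one of them works for every $\tau$.
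\end{proof}

\begin{proposition}\label{realize}
Let $\Gamma$ be a graph such that every nontrivial component of its complement is $K_{a,b}$ or $K_{1,a,b}$ with $a,b\geq d$. Let $k$ be the number of components of the first kind. If $\Gamma$ has at least $2d+2+k$ complete vertices, then it is the prime graph of a finite group.
\end{proposition}

\begin{proof}
Let $\Sigma_1,\dots,\Sigma_h$ be the nontrivial components, with parameters $(a_\nu,b_\nu)$. Split each set of $a_\nu+b_\nu$ primes larger than $3$ into the set $A$ of its $a_\nu$ smallest members and the set $B$ of the others. Color it by a type of $(A,B)$ given by Lemma~\ref{sieve}. Applying the infinite Ramsey theorem $h$ times, we find an infinite set $Y$ of primes such that, for each $\nu$, all subsets of $Y$ of size $a_\nu+b_\nu$ have the same color $(i_\nu,j_\nu)$.

Choose pairwise disjoint subsets $P,Q,A_1,\dots,A_h,B_1,\dots,B_h$ of $Y$ with
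\[
|P|=|Q|=d,\qquad |A_\nu|=a_\nu-i_\nu,\qquad |B_\nu|=b_\nu-j_\nu,
\]
such that all primes in $P$ and the $A_\nu$ are smaller than all primes in $Q$ and the $B_\nu$. Take $P_\nu\subseteq P$ of size $i_\nu$ and $Q_\nu\subseteq Q$ of size $j_\nu$. Then $(A_\nu\cup P_\nu,B_\nu\cup Q_\nu)$ has type $(i_\nu,j_\nu)$.

For $\nu=1,\dots,h$ in turn, choose a prime $u_\nu$ and sets $A'_\nu,B'_\nu$ as in the definition of type. Here $\tau$ consists of $2$, $3$, all the primes chosen from $Y$, and all primes dividing the orders of the earlier groups $S_\mu=\PSL_2(u_\mu)$. Put $\omega=\{2,3\}\cup P\cup Q$. The sets $\pi(S_\nu)-\omega$ are pairwise disjoint. On $\pi(S_\nu)-\omega$, the graph $\Lambda(S_\nu)$ induces the complete tripartite graph with parts $\{u_\nu\}$, $A_\nu\cup A'_\nu$ and $B_\nu\cup B'_\nu$. These have sizes $1$, $a_\nu$ and $b_\nu$.

Enlarge $\omega$ by the $k$ primes $u_\nu$ for which $\Sigma_\nu$ is bipartite. Then add new primes until $|\omega|$ is the number of complete vertices of $\Gamma$. Let $N$ be a nilpotent group with $\rho(N)=\omega$. By Lemma~\ref{product}, $\Delta(S_1\times\dots\times S_h\times N)\cong\Gamma$.
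\end{proof}

\section{Proofs of main theorems}

Say that a nontrivial component of $\Lambda(G)$ is of {\bf solvable type} if none of its vertices divides $|G:\C_G(M)|$ for any nonabelian chief factor $M$ of $G$.

\begin{proof}[\bf Proof of Theorem~A]
Let $\pi$ be the vertex set of a union of components of solvable type, and put $X=\OO^{\pi'}(G)$. Then $X$ centralizes every nonabelian chief factor of $G$, so it is solvable. If $\chi\in\Irr(G)$ lies over $\theta\in\Irr(X)$, then $\chi(1)/\theta(1)$ divides the $\pi'$-number $|G:X|$. Hence $\Lambda(G)$ and $\Lambda(X)$ induce the same graph on $\pi$. In particular, (1) holds if $\Sigma$ is of solvable type.

Otherwise some vertex of $\Sigma$ divides the order of $T=G/\C_G(M)$, where $M$ is a nonabelian chief factor. Since $\Sigma$ is connected, all its vertices divide $|T|$ by Proposition~\ref{spreads}. So $\Delta(T)$ is not complete, and $T$ is almost simple by Lemma~\ref{socle}(2). Now (2) follows from Proposition~\ref{shape}.
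\end{proof}

\begin{proof}[\bf Proof of Theorem~B]
Suppose that $\Gamma$ is an induced subgraph of $\Delta(G)$. Let $\pi$ be the set of vertices of all components of solvable type. As shown above, $\Lambda(G)$ agrees on $\pi$ with $\Lambda(X_0)$ for a solvable group $X_0$.

A connected induced subgraph of a fan is a single vertex, a complete bipartite graph or a fan. So by Theorem~A, each component of the complement of $\Gamma$ outside $\pi$ is a fan, or is isomorphic to an induced subgraph of some $K_{k-1,k}$ or of $\Lambda(\J)$. We realize those that are not fans one at a time by Lemma~\ref{solvableexample}, avoiding $2$, $3$, $\rho(X_0)$ and the primes already used. Let $X$ be the direct product of $X_0$ and the resulting groups. By Lemma~\ref{product}, the complement of $\Gamma$ is a disjoint union of fans and of an induced subgraph of $\Lambda(X)$.

If the complement of $\Gamma$ is bipartite, then there are no fans, and (1) follows. If it is not, then there is a fan, because $\Lambda(X)$ is bipartite \cite{ACDKP}. By Proposition~\ref{shape}, $G$ has a chief factor $\PSL_2(q)$, whose order is divisible by $6$. Hence $2,3\notin\pi$, and the condition in (2) is necessary.

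Conversely, assume that condition. We realize the fans one at a time by Lemma~\ref{fanexample}, taking for $\tau$ the set consisting of $2$, $3$, $\rho(X)$ and the prime divisors of the orders of the earlier groups. By Lemma~\ref{product}, $\Gamma$ is an induced subgraph of the prime graph of the direct product of these groups and $X$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~C]
Take $c=2d+6$, with $d$ as in Lemma~\ref{sieve}. Suppose that $\Gamma\cong\Delta(G)$, and let $\Sigma$ be a nontrivial component of $\Lambda(G)$. Every vertex of $\Sigma$ has degree at least $c+\log_2n$. Since $\rho(X)\subseteq\rho(G)$ for $X\unlhd G$, Proposition~\ref{palfy} excludes case (1) of Theorem~A. The bound on the degrees also excludes the subgraphs of $\Lambda(\J)$ and the fans with $\ell>0$. Hence $\Sigma$ is $K_{a,b}$ or $K_{1,a,b}$.

Conversely, if all nontrivial components have this form, then the bound on the degrees gives $a,b\geq c-1\geq d$. So $\Gamma$ is a prime graph by Proposition~\ref{realize}.
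\end{proof}

\end{document}
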